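\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Dual}{\mathrm{DUAL}}
\newcommand{\eps}{\varepsilon}

\title{Tight Unconditional Bounds for Monotone Boolean Duality Testing in Small Depth, and Lower Bounds for Decomposition and Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove unconditional lower bounds for monotone Boolean duality testing that apply to entire models of computation. Let $N$ be the input size and $\tau=\sqrt{\log N/\log\log N}$.
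Every unbounded fan-in circuit of depth $O(\tau)$ for the problem has size $N^{\Omega(\tau)}$, and we construct circuits of depth $O(\tau)$ and size $N^{O(\tau)}$. Thus the exponent known to be optimal under the Exponential Time Hypothesis is optimal in this model with no hypothesis. In particular, duality testing is not in $\mathrm{AC}^0$, and polynomial size requires depth $\Omega(\log N/\log\log N)$.
We prove the same $N^{\Omega(\tau)}$ lower bound for a sequential framework that contains both Fredman--Khachiyan algorithms, resolution, and cutting planes with arbitrary coefficients.
Finally, we give hypergraphs on which Berge multiplication takes time $2^{N^{\Omega(1)}}$ for every edge ordering. The previous lower bound was quasi-polynomial.
\end{abstract}

\section{Introduction}

Let $\HH$ and $\LL$ be families of subsets of a finite vertex set $U$. We call the members of $\HH$ \emph{edges} and those of $\LL$ \emph{terms}. Write $\Min(\HH)$ for the inclusion-minimal members of $\HH$, and call $\HH$ \emph{reduced} if it equals $\Min(\HH)$. A set meeting all edges is a \emph{transversal}, and $\Tr(\HH)$ is the family of minimal transversals. The pair $(\HH,\LL)$ is \emph{dual} if
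\[
 \bigwedge_{E\in\HH}\bigvee_{u\in E}x_u=\bigvee_{T\in\LL}\bigwedge_{u\in T}x_u
 \qquad\text{for all }x\in\{0,1\}^U .
\]
For reduced families this means $\LL=\Tr(\HH)$. Testing it is the decision problem behind the enumeration of minimal transversals. Throughout, logarithms are binary and
\[
 \ell=\log N,\qquad \lambda=\log\log N,\qquad \tau=\sqrt{\ell/\lambda}.
\]

Fredman and Khachiyan \cite{FK96} gave two quasi-polynomial algorithms, A and B, the faster running in time $N^{O(\ell/\lambda)}$. Parallel algorithms with polylogarithmic time and quasi-polynomially many processors followed \cite{E08,BM09}. Recently, Kobayashi, Kurita and Wasa \cite{KKW26} excluded time $N^{o(\tau)}$ under the Exponential Time Hypothesis (ETH), and Elbassioni, Gajjala and Ray \cite{EGR26} achieved time $N^{O(\tau)}$.

The unconditional lower bounds known to us concern particular procedures. Takata \cite{T07} treated Berge multiplication, and H\"ormann and Schirneck \cite{HS26} the MMCS algorithm. Elbassioni \cite{E26}, whose paper is our starting point, proved $N^{\Omega(\log N)}$ for Algorithm A and other two-way branching procedures. He also proved $N^{\Omega(\tau)}$ for Algorithm B and for every ordering of Berge multiplication. His recursive procedures do not share calls. These results leave open whether the problem itself can be proved hard in a general model.

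In this paper, we do so for circuits with unbounded fan-in. Theorem~\ref{thm:lower} shows that depth $d\le c\ell/\lambda$ forces size $N^{\Omega(\min\{\tau,\,\ell/(d\lambda)\})}$. Theorem~\ref{thm:upper} gives depth $O(\tau)$ and size $N^{O(\tau)}$. Hence, for every large enough constant $C$,
\begin{center}
\emph{the minimum size of a depth-$C\tau$ circuit for duality testing is $N^{\Theta(\tau)}$.}
\end{center}
By the simulation in \cite{SV84}, the lower bound also applies to the number of processors of a concurrent-write PRAM running in time $O(\tau)$.

We add two results on sequential algorithms. Theorem~\ref{thm:ref} gives the lower bound $N^{\Omega(\tau)}$ for any combination of branching, the secondary decomposition of Algorithm B, clause learning and cutting planes. Theorem~\ref{thm:berge} raises the lower bound for Berge multiplication to $2^{\Omega(N^{1/12}\log N)}$. Boros, Elbassioni and Makino \cite{BEM10} proved that some ordering always runs in subexponential time, and in quasi-polynomial time on several classes. Our example shows that no quasi-polynomial guarantee holds in general.

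Several of our tools come from earlier work. The first two lower bounds use the padding of \cite{KKW26}, which we extend to constraints given by tables. The circuit bound adapts Rossman's planted-subgraph method \cite{R08,LRR17} to a pattern of growing size, by counting monomials over $\FF_2$. The bound for cutting planes uses the bottleneck counting of Haken and Cook \cite{HC99} in the form given by Sokolov \cite{S24}; see also \cite{FPPR22,HP17}. The upper bound takes from \cite{EGR26} the ideas of following preferred values, maintaining two pools of weights, and using private edges in a second phase. Their search assigns one variable at a time, and our task is to arrange such a search in $O(\tau)$ parallel steps.

\section{Preliminaries}

In Sections~\ref{sec:ref} and~\ref{sec:berge}, $N$ is the incidence size of \cite{E26}, namely $2+|U|+\sum_{E\in\HH}(1+|E|)+\sum_{T\in\LL}(1+|T|)$.
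Circuits need inputs of a fixed length. The function $\Dual_N$ receives $N$ rows for each family, where a row consists of an incidence vector in $\{0,1\}^N$ and a flag saying whether the row is present. It outputs $1$ if the pair is dual. Every pair of incidence size $N$ fits this format, and every pair that fits has incidence size $O(N^2)$.

Circuits have AND and OR gates of unbounded fan-in, and NOT gates. Size is the number of wires. Depth is the largest number of AND and OR gates on a path.

A \emph{gap} is a transversal of $\HH$ that contains no term. A pair is dual exactly when every edge meets every term and there is no gap. We use three known facts.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Switching lemma} \cite{H86}, \cite[Section~4.4]{OD14}. Leave each variable free with probability $r$, and otherwise fix it to a uniform bit, independently. A DNF or CNF of width at most $s$ then has decision-tree depth at least $s$ with probability at most $(5rs)^s$.
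\item \emph{Approximate counting} \cite{St83,AB84}. There are circuits of constant depth and polynomial size that, given two strings with $s$ and $s'$ ones, accept if $s>2s'$ and reject if $s\le s'$.
\item \emph{Expanders} \cite{B88}. There is $h>0$ such that, for every large even $k$, some cubic graph on $k$ vertices has at least $h|S|$ edges leaving each set $S$ with $|S|\le k/2$.
\end{enumerate}

\subsection{Polynomial padding with general constraints}

Let $t\ge2$ and $k=4t^2$. For $i\in[k]$ define the \emph{block} $W_i=\{(i,p):p\in\FF_q[x],\ \deg p<t\}$, and put $U=\bigcup_iW_i$. A \emph{selector} contains exactly one vertex of each block.

Take $M\le q$ families $\CC_1,\dots,\CC_M$ of subsets of $U$, called \emph{constraints}. We require that $\CC_i=\{W_i\}$ for $i\le k$, and that every minimal transversal of every $\CC_j$ has at most two vertices. A \emph{solution} is a selector that is a transversal of every $\CC_j$. Fix distinct $\pi_1,\dots,\pi_M\in\FF_q$ and set
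\[
 E_{j,C,a}=C\cup\{(i,p):p(\pi_j)\ne a_i\}\qquad(C\in\CC_j,\ a\in\FF_q^k).
\]
Let $\HH$ consist of the minimal sets among these, and let $\LL=\{T\in\Tr(\HH):|T|\le2t\}$. Two vertices $(i,p),(i,p')$ of one block are \emph{separated by $j$} if $p(\pi_j)\ne p'(\pi_j)$. For constraints with a single member, the next lemma is from \cite{KKW26}.

\begin{lemma}[Padding]\label{lem:pad}
\begin{enumerate}[label=(\alph*)]
\item A set $X$ meets all $E_{j,C,a}$ with a given $j$ if and only if it is a transversal of $\CC_j$ or contains a pair separated by $j$.
\item $\Tr(\HH)\setminus\LL$ is the set of solutions, and every member of $\LL$ has two vertices in one block.
\end{enumerate}
\end{lemma}
\begin{proof}
Either condition in (a) clearly suffices. If both fail, take $C\in\CC_j$ disjoint from $X$, and let $a_i$ be the common value at $\pi_j$ of the vertices of $X\cap W_i$. Then $X$ misses $E_{j,C,a}$.

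Let $X\in\Tr(\HH)$. If $X$ has two vertices in one block, they are separated by all but at most $t-1$ indices. By (a), each remaining index is served by at most two vertices of $X$. Minimality gives $|X|\le2t$. Otherwise (a) shows that $X$ is a solution, and $|X|=k>2t$. Conversely, a solution is a transversal. It is minimal because a proper subset misses a block and contains no separated pair.
\end{proof}

\section{An $N^{\Omega(\sqrt{\log N/\log\log N})}$-lower bound for circuits}

\subsection{A constraint problem on an expander}

Let $G$ be the graph of (F3) on $[k]$, and put $\theta=h/12\le1$. For $J\subseteq E(G)$, let $v(J)$ be the number of vertices covered by $J$, and let $\delta(J)=v(J)-2|J|/3$. Counting degrees shows that $3\delta(J)$ is at least the number of edges leaving the covered set. So $\delta(J)\ge0$. Call $J$ \emph{medium} if $k/4<v(J)\le k/2$; in that case $\delta(J)\ge\theta k$.

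Introduce a variable $z_{ij}(a,b)$ for each edge $ij$ of $G$ and all $a,b\in[A]$. We identify an input with its set $Z$ of true variables. For $\sigma\in[A]^k$ put $\sigma_J=\{z_{ij}(\sigma_i,\sigma_j):ij\in J\}$. Define $f(Z)=1$ if $\sigma_{E(G)}\subseteq Z$ for some $\sigma$. For a Boolean function $g$ and a set $F$ of variables, write
\[
 \partial_Fg(Z)=\bigoplus_{I\subseteq F}g\bigl((Z\setminus F)\cup I\bigr).
\]
Below, $\sigma$ is uniform, and $Z$ contains each variable independently with probability $p=A^{-2/3}/8$. We assume that
\begin{equation}\label{eq:range}
 k\text{ is large},\qquad A\ge k^2,\qquad d\le\frac{\theta}{20}\cdot\frac{\log A}{\log(k\log A)}.
\end{equation}

\begin{lemma}[One gate]\label{lem:gate}
If $g$ has a circuit of depth $d$ and size at most $A^k$, and $J$ is medium, then
$\Pr_{\sigma,Z}[\partial_{\sigma_J}g(Z)=1]\le2A^{-0.7\theta k}$.
\end{lemma}
\begin{proof}
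Put $\kappa=A^{-\theta/10}$ and $s=\lfloor\theta k\log A/20\rfloor$. Let the random restriction $\rho$ set each variable to $1$ with probability $p$, leave it free with probability $p\kappa$, and otherwise set it to $0$.

We can generate $\rho$ by first setting each variable to $0$ with probability $1-(2+\kappa)p$, and then applying the restriction of (F1) $d$ times with $r=(\kappa/(2+\kappa))^{1/d}$. By \eqref{eq:range}, $r\le(k\log A)^{-2}$, so $5rs\le2^{-80/\theta}$. An AND or OR of decision trees of depth at most $s$ is a CNF or DNF of width at most $s$. Applying (F1) level by level, $g|_\rho$ has a decision tree of depth at most $s$, except with probability
\[
 A^k(5rs)^s\le A^{-k}.
\]
When it has such a tree, its multilinear polynomial over $\FF_2$ has at most $4^s\le A^{0.1\theta k}$ monomials.

There are $A^{v(J)}\le A^k$ sets of the form $F=\sigma_J$. Call $F$ \emph{marked} if its variables are free and their product is a monomial of $g|_\rho$. The expected number of marked sets is therefore at most $A^{0.1\theta k}+1$.

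Conditioned on $F$ being free, the set of ones of $\rho$ is distributed as $Z\setminus F$, and the coefficient of the product is $\partial_Fg(Z)$. Hence the same expectation equals
\[
 A^{v(J)}(p\kappa)^{|J|}\Pr_{\sigma,Z}[\partial_{\sigma_J}g(Z)=1].
\]
Finally $A^{v(J)}(p\kappa)^{|J|}=A^{\delta(J)}(\kappa/8)^{|J|}\ge A^{\theta k}(\kappa/8)^{3k/2}\ge A^{0.8\theta k}$.
\end{proof}

\begin{proposition}\label{prop:csp}
Under \eqref{eq:range}, every depth-$d$ circuit for $f$ has size at least $A^{\theta k/2}$.
\end{proposition}
\begin{proof}
Suppose the circuit has size $S\le A^k$. Replace each gate by a chain of binary gates. There are at most $S$ binary gates. Each computes the AND or OR of some inputs of an original gate, so Lemma~\ref{lem:gate} applies to it.

Let $Z^\circ=Z\setminus\sigma_{E(G)}$. For each gate $g$, regard $I\mapsto g(Z^\circ\cup\sigma_I)$ as a multilinear polynomial over $\FF_2$ in variables indexed by $E(G)$. A set $J$ is one of its monomials exactly when $\partial_{\sigma_J}g(Z^\circ)=1$.

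We first show that, with probability at least $1/2$,
\begin{equation}\label{eq:small}
 f(Z^\circ\cup\sigma_I)=0\qquad\text{whenever }v(I)\le k/2 .
\end{equation}
Put $e=3k/2$. If \eqref{eq:small} fails, there are a set $I$ with $v(I)\le k/2$ and an assignment $\sigma'$ that agrees with $\sigma$ on the vertices of $I$, such that $\sigma'_{E(G)\setminus I}\subseteq Z$. Since $|I|\le e/2$, the probability of this is at most
\[
 \sum_IA^{k-v(I)}p^{e-|I|}=\sum_IA^{-\delta(I)}8^{-(e-|I|)}\le2^e8^{-e/2}\le\tfrac12 .
\]

Assume \eqref{eq:small}. As $f(Z^\circ\cup\sigma_{E(G)})=1$, there is a minimal $J$ with $f(Z^\circ\cup\sigma_J)=1$. It is a monomial of the output, and $v(J)>k/2$. Consider the first gate having a monomial that covers more than $k/2$ vertices. AND, OR and NOT act on polynomials as $gg'$, $g+g'+gg'$ and $1+g$. So this monomial is the union of two monomials of the gate's inputs, and one of the two is medium. Monomials of input variables cover at most two vertices. Thus some binary gate has a medium monomial.

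On the other hand, fix a binary gate $g$ and a medium $J$. Given $\sigma$, the event that $Z$ avoids $\sigma_{E(G)\setminus J}$ is independent of $Z^\circ$ and has probability at least $1-pe\ge1/2$. On this event $\partial_{\sigma_J}g(Z^\circ)=\partial_{\sigma_J}g(Z)$. So $J$ is a monomial of $g$ with probability at most $4A^{-0.7\theta k}$. A union bound gives $S\cdot2^e\cdot4A^{-0.7\theta k}\ge1/2$, and the claim follows since $A$ is large.
\end{proof}

\subsection{From the constraint problem to duality}

\begin{theorem}[Lower bound for circuits]\label{thm:lower}
There is $c>0$ such that, for all large $N$ and $1\le d\le c\ell/\lambda$, every depth-$d$ circuit for $\Dual_N$ has size at least
\[
 N^{c\min\{\tau,\ \ell/(d\lambda)\}} .
\]
This holds even if the circuit is only required to be correct on reduced pairs with $\LL\subseteq\Tr(\HH)$.
\end{theorem}
\begin{proof}
Let $c_1=\theta/4800$ and $t=\lfloor c_1\min\{\tau,\ell/(d\lambda)\}\rfloor$. By taking $c$ small and $N$ large, we may assume that $t$ exceeds any given constant. Put $k=4t^2$, let $q$ be the power of two with $\log q=\lfloor\ell/(20t^2)\rfloor$, and let $A=q^t$. Since $t\le\tau/10$, we have $q\ge\ell^2\ge10t^2$ and $\log A\ge\ell/(40t)$. Also $\log(k\log A)\le2\lambda$. The bound on the depth in \eqref{eq:range} is therefore at least $\theta\ell/(1600t\lambda)\ge3d$, and \eqref{eq:range} holds for depth $d+2$.

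Identify each block with $[A]$. Besides the $k$ block constraints, take for each edge $ij$ of $G$ the constraint
\[
 \{(W_i\setminus\{a\})\cup(W_j\setminus\{b\}):z_{ij}(a,b)=0\}.
\]
Any two vertices of $W_i$, or of $W_j$, form a transversal of this family. Its minimal transversals thus have at most two vertices. A selector $\sigma$ is a transversal of it exactly when $z_{ij}(\sigma_i,\sigma_j)=1$. There are $M=10t^2\le q$ constraints in all. By Lemma~\ref{lem:pad}, the padded pair is dual if and only if $f(Z)=0$.

We compute this pair in depth two. Reserve a row of $\HH$ for each set $E_{j,C,a}$ that can occur, and a row of $\LL$ for each set of at most $2t$ vertices. The numbers of rows are at most $MA^2q^k\le q^{7t^2}$ and $(kA+1)^{2t}\le q^{6t^2}$, both at most $N$. All incidence vectors are constant.

Whether $E_{j,C,a}$ occurs is a constant or a literal. Its flag says that it occurs and that no proper subset or earlier copy occurs, which is an AND of literals. A set $Y$ is a transversal if no set $E_{j,C,a}$ disjoint from it occurs, again an AND of literals. The flag of $Y$ says that $Y$ is a transversal and no $Y\setminus\{y\}$ is one. These gates use at most $N^3$ wires.

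A depth-$d$ circuit of size $S$ for $\Dual_N$ now yields a circuit of depth $d+2$ for $f$. Proposition~\ref{prop:csp} gives $S+N^3+1\ge A^{\theta k/2}\ge N^{\theta t/20}$, which proves the theorem.
\end{proof}

\section{A matching upper bound in depth $O(\sqrt{\log N/\log\log N})$}

Whether every edge meets every term can be tested in constant depth, so assume that it does. We generate $N^{O(\tau)}$ sets, one of which is a gap if any gap exists. Put
\[
 \eps=2^{-\lceil\tau\lambda\rceil},\qquad Q=2^{\lceil\ell^{1/5}\rceil},\qquad k_0=\lceil\ell^{9/10}\rceil,\qquad k_1=\lceil\ell^{11/10}\rceil .
\]
Note that $\ell/\log(1/\eps)=O(\tau)$. Write $s\succ s'$ if a fixed circuit from (F2) accepts unary encodings of the sums $s$ and $s'$, after clearing denominators. Thus
\[
 s>2s'\ \Longrightarrow\ s\succ s'\ \Longrightarrow\ s>s'.
\]

\subsection{Rounds}

Let $R=\lceil\ell/\log(1/\eps)\rceil+1$ and $K=\lceil\eps^{-1}\ln(4N^2R)\rceil$. An ordered partition $U_1,\dots,U_R$ of the vertices is \emph{good} if, for every edge $E$, term $T$ and index $r$,
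\[
 E\cap T\cap(U_1\cup\dots\cup U_{r-1})=\varnothing\quad\Longrightarrow\quad|E\cap T\cap U_r|\le K .
\]

\begin{lemma}[Partitions]\label{lem:part}
A fixed list of $O(N^2)$ partitions contains a good one for every input.
\end{lemma}
\begin{proof}
Give each vertex an independent level in $\{0,\dots,R\}$, with $\Pr[\text{level}\le r]=\eps^{R-r}$. Level $0$ is nonempty with probability at most $\eps$. A vertex of level at most $r$ has level less than $r$ with conditional probability $\eps$. So the implication fails for given $E,T,r$ with probability at most $(1-\eps)^K\le1/(4N^2R)$. The levels therefore form a good partition with probability at least $1/2$. There are $2^{2N(N+1)}$ inputs, so $2N(N+1)+1$ independent samples serve all of them with positive probability.
\end{proof}

We build a partial assignment in rounds. It is \emph{feasible} if some gap extends it. An edge is \emph{alive} if none of its vertices has value $1$, and a term is alive if none has value $0$.

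At the start of a round, let $U_r$ be the first class with an unassigned vertex. Let $m_\HH,m_\LL$ count the alive edges and terms, and let $m_\HH(v),m_\LL(v)$ count those containing $v$. An unassigned vertex $v\in U_r$ enters the \emph{queue} if $m_\HH(v)\succ\eps m_\HH$ and $m_\LL(v)\succ\eps m_\LL$. Each other unassigned vertex of $U_r$ receives a \emph{default}: $0$ if the second test fails, and $1$ otherwise.

The queued vertices are assigned values in increasing order, as described in Section~\ref{sec:values}. The round ends with one of the following $N^{O(1)}$ \emph{closing moves}, which affect only unassigned vertices:
\begin{enumerate}[label=(\roman*)]
\item assign the defaults;
\item for an edge $E$ and $v\in E$, set $v$ to $1$ and $E\setminus\{v\}$ to $0$;
\item for a term $T$ and $v\in T$, set $v$ to $0$ and $T\setminus\{v\}$ to $1$;
\item set all vertices to $1$, or all to $0$.
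\end{enumerate}

\begin{lemma}[Rounds]\label{lem:rounds}
For a good partition, every queue has at most $K/\eps^2$ vertices. If a gap exists and the values of queued vertices always preserve feasibility, then suitable closing moves produce a gap within $R_0=O(\tau)$ rounds.
\end{lemma}
\begin{proof}
An alive edge and an alive term meet only in unassigned vertices, and hence not in earlier classes. So $\sum_{v\in U_r}m_\HH(v)m_\LL(v)\le Km_\HH m_\LL$. Each queued vertex contributes more than $\eps^2m_\HH m_\LL$, which gives the first claim.

Suppose the queue has been assigned. If no term is alive, setting the rest to $1$ gives a gap. If no edge is alive, setting the rest to $0$ does. Otherwise choose a gap $X$ that extends the assignment and disagrees with as few defaults as possible. If it agrees with all of them, move (i) completes a class.

If not, suppose by symmetry that $v\in X$ has default $0$. By the choice of $X$, the set $X\setminus\{v\}$ is not a gap, so $E\cap X=\{v\}$ for some edge $E$. Move (ii) for $(E,v)$ preserves feasibility. Every term meets $E$, so every term still alive contains $v$. At most $m_\LL(v)\le2\eps m_\LL$ terms remain alive. Thus moves (ii) and (iii) occur $O(\tau)$ times, and move (i) occurs at most $R$ times.
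\end{proof}

For a good partition, at most $n'=R_0K/\eps^2=2^{O(\tau\lambda)}$ vertices are queued during $R_0$ rounds.

\subsection{Values of the queued vertices}\label{sec:values}

The queued vertices of all rounds form one sequence, which is treated in two phases. In the first phase each vertex has a \emph{preferred value} and a \emph{type}, rare or common. A vertex that receives the other value is an \emph{exception}. Let $I_b$ be the set of exceptions so far with value $b$, and let $J_b\subseteq I_b$ contain the rare ones. Define two weights of a term $T$:
\begin{align*}
 w(T)&=0\ \text{ if $T$ meets $I_0$},& w(T)&=(3/2)^{|T\cap I_1|}\ \text{ otherwise};\\
 w'(T)&=0\ \text{ if a queued vertex of $T$ has value $0$},& w'(T)&=Q^{|T\cap J_1|}\ \text{ otherwise}.
\end{align*}
The weights of edges are defined with the values $0$ and $1$ interchanged. Let $W'$ be one plus the total $w'$-weight of all edges and terms.

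The next vertex $v$ prefers $1$ if $\sum_{T\ni v}w(T)\succ\sum_{E\ni v}w(E)$, and prefers $0$ otherwise. Its \emph{opponents} are the terms containing it if it prefers $0$, and the edges containing it if it prefers $1$. If they have total $w'$-weight $o$, then $v$ is common when $Qo\succ W'$, and rare otherwise.

The first phase ends as soon as $|I_b|=k_1$ or $|J_b|=k_0$ for some $b$. From then on, a queued vertex receives the value $1-b$ if it belongs to one of $O(\tau)$ \emph{chosen rows}, and $b$ otherwise.

An \emph{advice} consists of a partition from Lemma~\ref{lem:part}, a list of at most $R_0$ closing moves, and the chosen rows. There are $N^{O(\tau)}$ advices. Given the input and an advice, a \emph{run} is determined by its set of exceptions.

\begin{lemma}[Few runs]\label{lem:runs}
During the first phase of any run, the total $w$-weight is at most $2N$, and $W'\le3N\cdot9^{k_0}$. An advice with a good partition has at most $N^{O(\tau)}$ runs.
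\end{lemma}
\begin{proof}
The weights $w$ change only at exceptions. There the opponents gain half their weight, and the rows of the other family that contain the vertex lose all of theirs. By the preference rule, the loss is at least the gain.

The quantity $W'$ starts below $3N$ and grows only at rare exceptions. There $o\le2W'/Q$, so it grows by a factor of at most $3$. This happens at most $2k_0$ times.

At a common vertex that is not an exception, the opponents lose their $w'$-weight, so $W'$ shrinks by a factor $1-1/Q$ or better. Since $W'\ge1$, a run has $O(Q\ell)$ common vertices, including the at most $2k_1$ exceptions. The type of a vertex depends only on what precedes it. A run can therefore be recovered from the ranks of its rare exceptions among all queued vertices, together with the ranks of its common exceptions among the common vertices. The number of runs is at most
\[
 (n'+1)^{2k_0}\cdot O(Q\ell)^{2k_1}=2^{O(\ell^{9/10}\tau\lambda+\ell^{13/10})}\le N^{O(\tau)}.\qedhere
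\]
\end{proof}

\begin{lemma}[A successful run]\label{lem:success}
If a gap exists, some advice with a good partition has a run that ends in a gap.
\end{lemma}
\begin{proof}
Fix a good partition. In the first phase, give each queued vertex its preferred value whenever that is feasible. In the second phase, give it the value $b$ whenever that is feasible. Choose the closing moves by Lemma~\ref{lem:rounds}, and let $X$ be the resulting gap. It remains to choose rows that reproduce the second phase, if there is one.

By symmetry let $b=1$. Let $I$ be a set among $I_1,J_1$ that reached its limit. Let $D$ be the set of queued vertices that received $0$ in the second phase.

For $i\in I$ the value $0$ was infeasible, so $X\setminus\{i\}$ is not a gap. Hence some edge satisfies $E_i\cap X=\{i\}$. Likewise, for $j\in D$ some term satisfies $T_j\setminus X=\{j\}$. This term contains no vertex that received $0$ in the first phase. Lemma~\ref{lem:runs} therefore gives
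\[
 |T_j\cap I_1|=O(\ell),\qquad|T_j\cap J_1|=O(\ell/\log Q)=O(\ell^{4/5}).
\]
In either case $|T_j\cap I|\le\eta|I|$, where $\eta=O(\ell^{-1/10})$.

The sets $E_i$ and $T_j$ intersect, and they can do so only in $i$ or $j$. So each $j\in D$ lies in $E_i$ for all but an $\eta$ fraction of the indices $i\in I$. By averaging, some $E_i$ covers all but an $\eta$ fraction of any given subset of $D$. Thus $1+\log n'/\log(1/\eta)=O(\tau)$ of these edges cover $D$. They meet $X$ only in vertices of the first phase, so they can serve as the chosen rows.
\end{proof}

\subsection{Generating all runs in parallel}

\begin{theorem}[Upper bound for circuits]\label{thm:upper}
$\Dual_N$ has circuits of depth $O(\tau)$ and size $N^{O(\tau)}$.
\end{theorem}
\begin{proof}
The circuit tries all advices in parallel, together with all primes $p$ up to a bound $2^{O(\tau\lambda)}$. The differences of vertices queued in the successful run have at most $(n')^2\ell$ prime divisors in total. So for one of these primes, those vertices are distinct modulo $p$.

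Divide a run into \emph{steps}. A step continues along the queue until the queue is exhausted, the first phase ends, or $\lceil\tau^2\rceil$ new exceptions have occurred. If the queue is exhausted, the step also makes the closing move and prepares the next round. A run has at most $R_0+1+2k_1/\tau^2=O(\tau)$ steps.

The \emph{label} of a step lists the residue modulo $p$, the value and the type of each of its exceptions. We admit a label only if each listed residue belongs to exactly one vertex of the queue. The number of possible labels is $\Sigma=2^{O(\tau^3\lambda)}=N^{O(\tau)}$. The \emph{state} between steps records the assignment, the round, the phase, the defaults, the past and present queues, and the list of exceptions with their values and types. It has $N^{O(1)}$ bits.

For a fixed label, one step can be checked and executed in constant depth and size $N^{O(\tau)}$, as follows. First locate the listed vertices. Next, for all queued $v$ simultaneously, compute the weights $w$ from the exceptions preceding $v$. This gives the preference of $v$, and hence its value. Then compute the weights $w'$ from the preceding values and listed types, which gives the type of $v$. Finally, check the listed values and types, and check that the step ends where it should. If the checks pass, induction along the queue shows that the result agrees with the run.

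For the size bound, note that each weight is a function of $O(k_1)$ incidence bits and one further AND. After clearing denominators it is an integer of size $2^{O(\ell^{11/10})}$. So it can be written in unary, and (F2) applies. The same holds for the tests that define the next queue. Second-phase values and closing moves are computed directly from the advice.

It remains to avoid trying all $\Sigma^{O(\tau)}$ sequences of labels. Read a sequence as an integer in base $\Sigma$. For the successful advice, Lemma~\ref{lem:runs} shows that only $N^{O(\tau)}$ sequences pass the checks. Each has $O(\tau^2\ell)$ bits. Hence some prime $P\le N^{O(\tau)}$ divides no difference of two such sequences of equal length.

Try all such primes in parallel. After each step keep a table with $P$ cells, in which a sequence stores its state at its residue. To form the next table, apply every label $a$ to every occupied cell $r$, and OR each accepted result into cell $r\Sigma+a\bmod P$. This takes constant depth and size $N^{O(\tau)}$. For the right prime there are no collisions, so by Lemma~\ref{lem:success} some cell eventually holds a gap if one exists. The circuit tests the assignment in every cell directly, so wrong advices and primes cannot cause an error.
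\end{proof}

\section{An $N^{\Omega(\sqrt{\log N/\log\log N})}$-lower bound for decomposition algorithms}\label{sec:ref}

\subsection{The model}

On a dual input, a decomposition algorithm successively concludes that various sets of assignments contain no gap. We allow these conclusions to be arbitrary linear inequalities. For a partial assignment $\rho$, let $[\rho]$ denote the inequality
\[
 \sum_{\rho(v)=0}x_v+\sum_{\rho(v)=1}(1-x_v)\ge1,
\]
which says that $x$ does not extend $\rho$.

\begin{definition}\label{def:ref}
A \emph{decomposition refutation} of $(\HH,\LL)$ is a sequence of inequalities $\sum_vc_vx_v\ge c_0$ with real coefficients that ends in $0\ge1$. Each line is obtained by one of these rules.
\begin{enumerate}[label=(R\arabic*)]
\item It is $[E\mapsto0]$ for an edge $E$, or $[T\mapsto1]$ for a term $T$.
\item It holds at every point of $\{0,1\}^U$ that satisfies two earlier lines, possibly equal.
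\item It is $[\rho]$, where $\rho(v)=1$, and $[\rho,\ E\setminus\{v\}\mapsto0]$ is an earlier line for every edge $E\ni v$ for which this assignment is consistent.
\item It is $[\rho]$, where $\rho(v)=0$, and $[\rho,\ T\setminus\{v\}\mapsto1]$ is an earlier line for every term $T\ni v$ for which this assignment is consistent.
\end{enumerate}
\end{definition}

Rules (R1) and (R2) contain resolution, and hence clause learning, as well as cutting planes. Rules (R3) and (R4) allow the algorithm to assume, free of charge, that the gap is both minimal and maximal. A refutation therefore excludes only gaps of that kind. This makes a lower bound stronger.

\begin{lemma}\label{lem:FK}
Suppose the calls of Algorithm A or B on a dual input involve $s$ distinct partial assignments. Then there is a decomposition refutation with $sN^{O(1)}$ lines.
\end{lemma}
\begin{proof}
We derive $[\rho]$ for each call $\rho$. Branching on a variable is an instance of (R2). In a secondary decomposition, the calls are $(\rho,v\mapsto0)$ and $(\rho,v\mapsto1,E\setminus\{v\}\mapsto0)$ for the edges $E\ni v$ that survive reduction, or the same with the families interchanged \cite{FK96,E26}.

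Consider an edge $E\ni v$ that is discarded because its unassigned part contains that of a surviving edge $E'$. Its premise for (R3) follows by (R2), from the call for $E'$ if $v\in E'$, and from $[E'\mapsto0]$ otherwise. So (R3) gives $[\rho,v\mapsto1]$, and (R2) gives $[\rho]$.

At a terminal call one family has at most two members. The residual function then has a decision tree with at most $(|U|+1)^2$ leaves. By duality, each leaf violates a line of type (R1), so $[\rho]$ follows by (R2).
\end{proof}

\subsection{Bottleneck counting}

Let $n$ be large, and put $D=\lceil4\log n\rceil$ and $w=\lfloor n/(2^{10}D)\rfloor$.

\begin{lemma}[A hard formula]\label{lem:cnf}
There is an unsatisfiable CNF with $n$ left variables, $n$ right variables and $2n4^D$ clauses, such that each clause has $D$ variables on each side, and any $w$ clauses involve at least $wD/2$ variables on each side.
\end{lemma}
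\begin{proof}
Choose the clauses independently and uniformly. The expected number of satisfying assignments is at most $2^{2n}e^{-2n}$. Reveal the variables of $w$ given clauses on one side, one at a time. Each repeats an earlier one with probability at most $2wD/n\le2^{-9}$. At least $wD/2$ repetitions occur with probability at most $2^{wD}2^{-9wD/2}$. The union bound over sets of clauses and sides is $2(2n\cdot2^{-3D/2})^w=o(1)$.
\end{proof}

Fix this formula and let $\Omega=\{0,1\}^n$, with the uniform measure. The assignments $(y,z)\in\Omega^2$ that violate a clause $c$ form a rectangle $A_c\times B_c$, whose sides have measure $2^{-D}$. A \emph{triangle} is a set $\{(y,z):\alpha(y)<\beta(z)\}$ with real-valued $\alpha,\beta$. Every rectangle is a triangle. A \emph{diagram} is a sequence of triangles ending in $\Omega^2$, each contained either in some $A_c\times B_c$ or in the union of two earlier ones.

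\begin{lemma}[After \cite{HC99,S24}]\label{lem:bottle}
Every diagram has at least $\frac12\,2^{wD/4}=2^{\Omega(n)}$ members.
\end{lemma}
\begin{proof}
Start with $Y=Z=\Omega$ and process the triangles in order. At a triangle $P$, the \emph{cost} of $y\in Y$ is the least number of clauses $c$ with $y\in A_c$ whose sets $B_c$ cover $\{z\in Z:(y,z)\in P\}$. Define the cost of $z\in Z$ symmetrically. Then delete all points of cost greater than $w$. A point still present had cost at most $w$ at each earlier triangle, and $Y,Z$ only shrink. So all costs at $P$ are at most $2w$.

We bound the measure of the points $y$ deleted at $P$, using $Y,Z$ as they were before the deletion. Build a tree of clause sequences, starting from the empty sequence. Given $(c_1,\dots,c_j)$ with $j<w$, choose $z^*$ in $Z\setminus\bigcup_iB_{c_i}$ maximizing $\beta$, if this set is nonempty. Take as children the at most $2w$ clauses witnessing the cost of $z^*$. They differ from $c_1,\dots,c_j$, since their sets $B_c$ contain $z^*$.

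Suppose a deleted point $y$ lies in $A_{c_1}\cap\dots\cap A_{c_j}$. Its cost exceeds $j$, so $(y,z)\in P$ for some $z\in Z\setminus\bigcup_iB_{c_i}$. Then $(y,z^*)\in P$ as well, and $y\in A_c$ for a child $c$. Thus every deleted $y$ violates the left parts of $w$ distinct clauses on a branch. By Lemma~\ref{lem:cnf}, the deleted measure is at most
\[
 (2w)^w2^{-wD/2}\le2^{-wD/4}.
\]
The same holds for $Z$, choosing points that minimize $\alpha$.

If the diagram were shorter than claimed, both $Y$ and $Z$ would retain measure greater than $1/2$. The last triangle is $\Omega^2$, so a surviving $y$ would give a cover of $Z$ by $w$ sets of measure $2^{-D}$. But $w2^{-D}<1/2$.
\end{proof}

\subsection{From refutations to diagrams}

\begin{theorem}[Lower bound for decomposition]\label{thm:ref}
There are infinitely many reduced dual pairs on which every decomposition refutation has $N^{\Omega(\tau)}$ lines.
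\end{theorem}
\begin{proof}
For large $t$ take $k=4t^2$, $\log q=\lceil40\log t\rceil$ and $n=2t^3\log q\le t^4$. Split the variables on each side of the formula into $k/2$ groups of $t\log q$, and identify each block with the assignments to one group. Selectors then correspond to points of $\Omega^2$.

For each clause $c$ take the constraint $\{C_c\}$, where $C_c$ consists of the vertices that make a literal of $c$ true. With the block constraints there are $M\le k+8n^9\le q$ constraints. The formula is unsatisfiable, so the padded pair is dual by Lemma~\ref{lem:pad}. From $|U|=kq^t$, $|\HH|\le Mq^k$ and $|\LL|\le(|U|+1)^{2t}$ we get $\ell=O(t^2\log t)$. Hence $\tau\ell=O(t^3\log t)=O(n)$.

Associate with each line the set of selectors that violate it. This is a triangle, because a linear form is the sum of its left and right parts. For $[T\mapsto1]$ it is empty, by Lemma~\ref{lem:pad}(b). For $[E\mapsto0]$ it is empty if $E$ contains a block, and lies in $A_c\times B_c$ if $E\supseteq C_c$. A line obtained by (R2) gives a triangle inside the union of two earlier ones.

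For (R3) and (R4), start from the selectors $X$ extending $\rho$, which form a rectangle. We split it by a binary decision tree whose questions each concern the selected vertex of a single block. All nodes are rectangles. It suffices to put each nonempty leaf inside an earlier triangle or some $A_c\times B_c$; the tree can then be inserted into the diagram from the leaves upward.

\emph{Rule (R3).} Let $v\in W_j$. Determine the vector $a$ of values at $\pi_j$ of the selected vertices. This gives at most $q^k$ leaves, and at each of them $X\cap E_{j,W_j,a}=\{v\}$. Take $E\in\HH$ contained in $E_{j,W_j,a}$. If $v\in E$, the whole leaf violates the premise for $E$. Otherwise it violates $[E\mapsto0]$, and so lies in some $A_c\times B_c$.

\emph{Rule (R4).} Determine the selected vertex $u\ne v$ in the block of $v$. For each of the at most $t-1$ indices that do not separate $u$ and $v$, find the first vertex of $X$ in the single member of that constraint. This gives at most $(|U|+1)^t$ leaves. If some search fails, the leaf lies in the rectangle of a violated clause. Otherwise $u$, $v$ and the vertices found form a transversal, by Lemma~\ref{lem:pad}(a). It contains a term $T$. No selector contains a term, so $v\in T$, and the leaf violates the premise for $T$.

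Each line thus contributes $2^{O(t^2\log t)}$ triangles. By Lemma~\ref{lem:bottle}, the number of lines is at least $2^{\Omega(n)-O(t^2\log t)}=2^{\Omega(n)}\ge N^{\Omega(\tau)}$.
\end{proof}

\section{Berge multiplication: an exponential bound for every ordering}\label{sec:berge}

Berge multiplication orders the edges of $\HH$ and lists $\Tr(\HH')$ for each initial segment $\HH'$. Here $N$ is the incidence size of $(\HH,\Tr(\HH))$. We construct a hypergraph whose minimal transversals are tiny, although every subfamily of intermediate size has exponentially many.

Let $q>108$ be prime and $P=\FF_q^2$. For $p\in P$ put $B_p=\{p+(s,s^2):s\in\FF_q\}$. Then $p\in B_p$, and each point lies on exactly $q$ of these parabolas. Two distinct parabolas share at most one point: subtracting their equations leaves a nonzero polynomial of degree at most one.

The vertices are the pairs $u=(p,e)$, where $e$ is a two-element subset of $B_p\setminus\{p\}$. Put $S_u=B_p\setminus e$, and define
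\[
 E_y=\{u:y\notin S_u\}\quad(y\in P),\qquad\HH=\{E_y:y\in P\}.
\]
For $Y\subseteq P$, a set $X$ is a transversal of $\{E_y:y\in Y\}$ exactly when $Y\cap\bigcap_{u\in X}S_u=\varnothing$.

\begin{lemma}[Size]\label{lem:bsize}
The hypergraph $\HH$ is reduced and has $q^2$ edges. Its minimal transversals have at most three vertices, and $N\le q^{12}$.
\end{lemma}
\begin{proof}
For $y\ne y'$ choose $u=(y',e)$, with $y\in e$ if $y\in B_{y'}$. Then $u\in E_y\setminus E_{y'}$, which proves the first claim.

All sets $S_{(p,e)}$ with the same $p$ contain $p$. So a transversal contains two vertices with different first coordinates. Their sets share at most one point, and one more vertex of the transversal excludes it. Since $|U|\le q^4/2$, we obtain $N\le2+|U|+q^2(1+|U|)+4|U|^3\le q^{12}$.
\end{proof}

\begin{theorem}[Lower bound for multiplication]\label{thm:berge}
Every subfamily of $\HH$ containing between one third and two thirds of its edges has at least
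\[
 \lceil q/12\rceil!\ \ge\ 2^{\Omega(N^{1/12}\log N)}
\]
minimal transversals. Berge multiplication therefore takes at least this much time for every edge ordering. So does every method that reaches $\HH$ from single edges by uniting two subfamilies at a time and listing the minimal transversals of each union.
\end{theorem}
\begin{proof}
Let $Y\subseteq P$ index the subfamily, and put $s_p=|B_p\cap Y|$. Then $\sum_ps_p=q|Y|$. Two points lie on at most one parabola, so $\sum_ps_p(s_p-1)\le|Y|(|Y|-1)$. Hence
\[
 \sum_p\bigl(s_p-|Y|/q\bigr)^2\le(q-1)|Y|<q^3 .
\]
If $s_p\le q/6$ for all $p\notin Y$, the left side would be at least $(q^2/3)(q/6)^2>q^3$. So $s_p>q/6$ for some $p\notin Y$.

As $q-1$ is even, there is a set $Z$ of even size with $B_p\cap Y\subseteq Z\subseteq B_p\setminus\{p\}$ and $|Z\setminus Y|\le1$. For a partition of $Z$ into pairs, let $X$ consist of the vertices $(p,e)$ with $e$ in the partition. Their sets intersect in $B_p\setminus Z$, which avoids $Y$, so $X$ is a transversal of the subfamily. Each pair $e$ contains a point $y\in Y$, and $E_y\cap X=\{(p,e)\}$. Thus $X$ is minimal. There are at least $(|Z|/2)!\ge\lceil q/12\rceil!$ such partitions, and Lemma~\ref{lem:bsize} converts this to a bound in $N$.

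In any of the methods named, the first subfamily with at least a third of the edges has at most two thirds of them.
\end{proof}

\section{Scope and concluding remarks}

\paragraph{Summary.}
Theorems~\ref{thm:lower} and~\ref{thm:upper} determine the size of duality circuits of depth $C\tau$, for large constant $C$, up to a constant factor in the exponent. The answer agrees with the sequential complexity under ETH \cite{KKW26,EGR26}. Theorem~\ref{thm:ref} extends the bound of \cite{E26} for Algorithm B to all decomposition refutations. Theorem~\ref{thm:berge} shows that Berge multiplication is exponential even when all minimal transversals have at most three vertices.

\paragraph{Explicitness.}
The hypergraphs of Section~\ref{sec:berge} are explicit. The formula of Lemma~\ref{lem:cnf} and the partitions of Lemma~\ref{lem:part} are obtained probabilistically, and we claim the upper bound only for nonuniform circuits. The circuit lower bound holds for nonuniform circuits.

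\paragraph{Scope.}
None of the results is a lower bound for unrestricted sequential algorithms; a superpolynomial bound of that kind would imply $\mathrm P\ne\mathrm{NP}$. In constant depth we prove the lower bound $N^{\Omega(\tau)}$, but no matching upper bound. Theorem~\ref{thm:ref} covers the sharing of calls with the same partial assignment. It does not cover the identification of equal or isomorphic residual pairs reached by different assignments, and we do not claim that the algorithm of \cite{EGR26} fits Definition~\ref{def:ref}. The best upper bound we know for decomposition refutations is the bound $N^{O(\log N/\log\log N)}$ of Algorithm B, and their exact complexity remains open.

\end{document}
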